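# Land Collateral and Long-Run Growth: A Short Proof of the Hirano–Stiglitz Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hirano and Stiglitz (2024) show that, when land rents are small, easier borrowing against land slows long-run growth, easier borrowing against capital speeds it up, and the effect of monetary easing depends on which asset is the better collateral. This paper gives a short proof that covers their open economy and their monetary economy together. Once the ratio of the growth factor to the interest factor is held fixed, balanced growth is the intersection of two curves, and each policy moves only one of them. No quadratic is solved, and the signs are obtained for every level of land rents. In particular, land collateral retards growth exactly when the growth rate exceeds the interest rate.

## Section 1. Introduction

Whether a credit boom helps an economy grow appears to depend on where the credit goes. Müller and Verner (2024) find that lending to real estate is followed by slowdowns, while lending to manufacturing is not. Hirano and Stiglitz (2024), henceforth HS, explain this with an endogenous growth model in which entrepreneurs borrow to buy both capital and land.

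Their main theorem is stated as a series of propositions: Propositions 1–4 for a small open economy and Propositions 5–7 for a closed economy with money. It says that a unique balanced growth path exists and that, if land is sufficiently unproductive,

- growth falls with the collateral value of land, $\theta^x$;
- growth rises with the collateral value of capital, $\theta$;
- a lower interest rate, or faster money growth, moves growth in the direction of $\theta-\theta^x$.

It also says that each of these easings raises land values relative to output. HS solve a quadratic for each economy, differentiate the solution or its limit at zero rent, and study large rents numerically.

This paper proves all seven propositions, and their Propositions 9 and 10, from one monotone equation. We first compute the effects of policy holding $\beta=(1+g)/(1+r)$ fixed, where $g$ is the growth rate and $r$ the interest rate. That settles the monetary economy, where money growth determines $\beta$. The open economy then follows by the chain rule. We use only the intermediate value and implicit function theorems, and no result of HS.

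In three boundary cases the statements of HS are not literally true. Our propositions give the correct answer in each, and the cases are listed at the end of Section 4.

## Section 2. The basic model

### 2.1 The environment

The model is that of HS. Each generation has unit mass, works when young and consumes when old. A fraction $\eta\in(0,1)$ are entrepreneurs, who alone can hold capital and the single unit of land. The others are savers. Firms produce $k^\alpha(aK_tl)^{1-\alpha}$, where $K_t$ is aggregate capital, which depreciates at rate $\delta$. With $A=a^{1-\alpha}$, the wage, the gross return on capital and the land rent are

$$w_t=(1-\alpha)AK_t,\qquad R^c=\alpha A+1-\delta,\qquad D_t=\epsilon aK_t,\quad \epsilon\ge0 .$$

Let $P_t$ be the price of land, $V_t=P_t+D_t$ its value including rent, and $\phi_t=P_t/(AK_t)$. An entrepreneur chooses capital $k\ge0$, land $x\ge0$ and debt $b$ to maximize $R^ck+V_{t+1}x-(1+r_t)b$, subject to

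$$k+P_tx=w_t+b,\qquad (1+r_t)b\le\theta R^ck+\theta^xV_{t+1}x,$$

where $\theta,\theta^x\in[0,1)$. Following HS, we consider equilibria in which $R^c>1+r_t$ and the lower bound on gross investment is slack. Capital and land prices are positive. A balanced growth path is an equilibrium with constant $\phi$, $r$ and $G=1+g=K_{t+1}/K_t$.

We abbreviate

$$s=\eta(1-\alpha)A,\qquad c=(1-\theta)R^c,\qquad d=\epsilon a .$$

Per unit of capital, these are the entrepreneurs' wages, the unpledged return on capital, and the rent.

*The open economy.* Here $r$ is given, and savers can lend abroad. Put

$$\ell=\frac{c}{1+r-\theta R^c}=1+\frac{R^c-(1+r)}{1+r-\theta R^c},\qquad L=1+\theta^x(\ell-1).$$

**Assumption O.** $\theta R^c<1+r<R^c$ and $sL>c$.

These are Assumptions 1 and 2 of HS. They imply $\ell>L\ge1$.

*The monetary economy.* The money stock $M_t$ grows at rate $\mu>0$, and new money is given to old savers. Money has price $Q_t$, and $1+r_t=Q_{t+1}/Q_t$. Young savers receive an additional endowment $eaK_t$ and hold as money whatever they do not lend. As in HS, $e$ is large enough for this residual to be positive; it enters none of the equations in the text. On a balanced path real balances grow with capital, so $G=(1+r)(1+\mu)$.

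**Assumption M.** $\theta^x(1+\mu)<1$ and $\theta^x(1+\mu)+(1-\theta^x)s/c>1$.

The first inequality is implied by Assumption 3 of HS, and the second is their Assumption 4.

### 2.2 The behavior of entrepreneurs

Since $R^c>1+r_t$, an entrepreneur holds no money and borrows to the limit. She spends her wage on down payments and consumes the unpledged payoffs. This problem is linear. Both assets are therefore held exactly when they give the same unpledged payoff, $\lambda_t>0$, per unit of down payment. Each price is the loan plus the down payment, so

$$1=R^c\Big(\frac{\theta}{1+r_t}+\frac{1-\theta}{\lambda_t}\Big),\qquad P_t=V_{t+1}\Big(\frac{\theta^x}{1+r_t}+\frac{1-\theta^x}{\lambda_t}\Big).\tag{1}$$

By the first equation, $R^c>1+r_t$ is equivalent to $\lambda_t>1+r_t$. Aggregate down payments equal the entrepreneurs' wages:

$$sK_t=\big[cK_{t+1}+(1-\theta^x)V_{t+1}\big]/\lambda_t.\tag{2}$$

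The goods market clears by Walras' law.

### 2.3 Aggregate dynamics

Define

$$\beta_t=\frac{G_t}{1+r_t},\qquad u_t=\frac{G_t}{\lambda_t},\qquad v_t=\frac{V_t}{K_t}=A\phi_t+d .$$

Then (1) and (2) become

$$G_t=\theta R^c\beta_t+cu_t,\tag{3a}$$

$$v_t=d+\big[\theta^x\beta_t+(1-\theta^x)u_t\big]v_{t+1},\tag{3b}$$

$$u_t=u(v_{t+1}),\qquad\text{where } u(v)=\frac{s}{c+(1-\theta^x)v},\tag{3c}$$

and the condition $R^c>1+r_t$ becomes $\beta_t>u_t$. In the open economy, (3a) says that $\beta_t=\ell u_t$. On a balanced path of the monetary economy, $\beta=1+\mu$.

*Balanced growth.* Dividing (3b) by $v$ leaves one equation in one unknown:

$$\Psi(v)\equiv\frac dv+\theta^x\beta+(1-\theta^x)u(v)=1,\qquad \beta=\ell u(v)\ \text{ or }\ \beta=1+\mu.\tag{4}$$

In both economies $\Psi'<0$, and Assumption O or M gives $\Psi(0+)>1>\Psi(\infty)$. So (4) has exactly one positive root $v^*$, and this root is smooth in the parameters, including at $d=0$.[1]

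The root is an equilibrium. First, $d/v^*<1$, so $\phi^*>0$. Second, $\beta>u$. In the open economy this is because $\ell>1$. In the monetary economy it is because (4) gives $\theta^x\beta+(1-\theta^x)u\le1<\beta$.

For later use, note that in the open economy at $d=0$, (4) reads $Lu=1$. Hence $\beta=\ell/L>1$ there, and $G$ equals the unleveraged return on land, $R^{x*}=(1+r)\ell/L$.

*Other paths in the open economy.* Equation (3b) is $v_t=T(v_{t+1})$, where

$$T(v)=v\Psi(v)=d+\frac{sLv}{c+(1-\theta^x)v}$$

is increasing and bounded. So the supremum $\bar v$ and infimum $\underline v$ of any equilibrium sequence are finite, with $\bar v\le T(\bar v)$ and $\underline v\ge T(\underline v)$. Suppose $\underline v>0$, which is automatic if $d>0$. Then $\Psi(\bar v)\ge1\ge\Psi(\underline v)$, so $\bar v\le v^*\le\underline v$, and the sequence is constant.

We have proved the following Proposition.

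**Proposition 1 Existence and uniqueness (HS Propositions 1, 5 and 9)**

For every $\epsilon\ge0$, each economy has exactly one balanced growth path with $\phi^*>0$. The path can be attained at date 0, with $P_0=AK_0\phi^*$, and it is smooth in the parameters, including at $\epsilon=0$.

In the open economy, $1+g^*\to R^{x*}$ as $\epsilon\to0$. The balanced path is the only equilibrium of that economy if $\epsilon>0$, and the only one with $\inf_t\phi_t>0$ if $\epsilon=0$.

---

[1] Clearing denominators in (4) gives the quadratics whose roots HS display as (16b) and (22b′). We never need these roots.

## Section 3. Closed economy with money

*Two curves.* Take the balanced path of either economy, and regard $\beta$ as a parameter. With $n=(1-\theta^x)v$, equations (3c) and (3b) are two curves in the $(n,u)$ plane:

$$u=\frac{s}{c+n},\qquad u=h-\frac dn,\qquad\text{where } h=\frac{1-\theta^x\beta}{1-\theta^x}.\tag{5}$$

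The first, the entrepreneurs' budget, slopes down. The second, the pricing of land, slopes up or is flat. The ratio of their absolute slopes is

$$\xi=\frac ds\Big(1+\frac cn\Big)^2\ge0 .$$

The parameter $\theta$ moves only the first curve, through $c$. The parameters $\theta^x$ and $\beta$ move only the second, through $h$. Differentiating $s/(c+n)+d/n=h$, with subscripts denoting partial derivatives, gives

$$n_h<0,\qquad u_h=\frac1{1+\xi},\qquad n_\theta>0,\qquad u_\theta\ge0,\tag{6}$$

while

$$h_{\theta^x}=\frac{1-\beta}{(1-\theta^x)^2},\qquad h_\beta=-\frac{\theta^x}{1-\theta^x}.\tag{7}$$

*Growth.* By (3a), the growth factor is $\Gamma(\beta,\theta,\theta^x)\equiv\theta R^c\beta+cu$, with $u$ given by (5). From (6), (7) and $\beta>u$,

$$\Gamma_{\theta^x}=\frac{c\,(1-\beta)}{(1+\xi)(1-\theta^x)^2},\tag{8a}$$

$$\Gamma_\theta=R^c(\beta-u)+cu_\theta>0,\tag{8b}$$

$$\Gamma_\beta=\theta R^c-\frac{c\,\theta^x}{(1+\xi)(1-\theta^x)}=\frac{R^c\,\Sigma}{(1+\xi)(1-\theta^x)},\tag{8c}$$

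where

$$\Sigma\equiv\theta-\theta^x+\theta(1-\theta^x)\xi .$$

As $\epsilon\to0$, $n$ has a positive limit by Proposition 1, so $\xi\to0$ and $\Sigma\to\theta-\theta^x$. Finally, $u_\beta\le0$ gives

$$\Delta\equiv\frac\Gamma\beta-\Gamma_\beta=c\Big(\frac u\beta-u_\beta\Big)>0.\tag{9}$$

*The monetary economy.* Now set $\beta=1+\mu>1$. The effects on growth are (8a)–(8c). The interest factor is $\Gamma/\beta$, so it moves with growth when $\theta$ or $\theta^x$ changes, and its derivative in $\mu$ is $-\Delta/\beta<0$. The effects on $A\phi=n/(1-\theta^x)-d$ are read from (6) and (7). If $\theta^x>\theta$, then (3a), $\beta>u$ and (4) give

$$G/R^c=\theta\beta+(1-\theta)u<\theta^x\beta+(1-\theta^x)u\le1 .$$

This proves the next Proposition. Throughout, "raises" and "lowers" mean that the derivative is strictly signed.

**Proposition 2 Collateral values, money and growth (HS Propositions 6, 7 and 10)**

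In the monetary economy, for every $\epsilon\ge0$:

(2-i) An increase in $\theta^x$ lowers $g^*$ and $r^*$, and raises $\phi^*$.

(2-ii) An increase in $\theta$ raises $g^*$, $r^*$ and $\phi^*$.

(2-iii) An increase in $\mu$ lowers $r^*$, and raises $\phi^*$ if $\theta^x>0$. Its effect on $g^*$ has the sign of $\Sigma$. For $\theta\ne\theta^x$ and small $\epsilon$, this is the sign of $\theta-\theta^x$.

(2-iv) If $\theta^x>\theta$, then $R^c>1+g^*>1+r^*$, although the price of land is finite.

## Section 4. Small open economy

*Growth.* With $r$ given, $\beta$ adjusts so that

$$G=\Gamma(\beta,\theta,\theta^x)=(1+r)\beta .$$

Let $y$ be $\theta$ or $\theta^x$. Differentiating this identity gives $\Delta\,\partial\beta/\partial y=\Gamma_y$ and $\Delta\,\partial\beta/\partial r=-\beta$. Hence

$$\frac{\partial G}{\partial y}=\frac{(1+r)\,\Gamma_y}{\Delta},\qquad \frac{\partial G}{\partial r}=-\frac{\beta\,\Gamma_\beta}{\Delta}.\tag{10}$$

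Since $\Delta>0$, the signs are again those in (8), with the last one reversed. We saw in Section 2.3 that $\beta>1$ at $\epsilon=0$, so $\beta>1$ for small $\epsilon$.

*Land values.* In terms of $p=A\phi=v-d$, equation (4) is $Lu=p/v$, that is,

$$\frac{cp}{p+d}+(1-\theta^x)p=sL.\tag{11}$$

The left side rises with $p$ and falls with $\theta$, $\theta^x$ and $d$. The right side is nondecreasing in $\theta$ and $\theta^x$, and it falls with $r$ if $\theta^x>0$.

Equations (10) and (11) give the following Proposition.

**Proposition 3 Collateral values, interest rates and growth (HS Propositions 2, 3 and 4)**

In the open economy, for every $\epsilon\ge0$:

(3-i) $\partial g^*/\partial\theta^x$ has the sign of $r-g^*$. It is negative for small $\epsilon$.

(3-ii) $\partial g^*/\partial\theta>0$.

(3-iii) $\partial g^*/\partial r$ has the sign of $-\Sigma$. For $\theta\ne\theta^x$ and small $\epsilon$, this is the sign of $\theta^x-\theta$.

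(3-iv) An increase in $\theta^x$, $\theta$ or $\epsilon$ raises $\phi^*$. An increase in $r$ lowers it if $\theta^x>0$.

The economics of (3-i) and (2-i) is the same. Rolling over the debt secured by land gives its owners a net inflow of $(\beta-1)\theta^xv$ per unit of capital. When $g>r$ this acts as an extra rent. It is capitalized into the stake that young entrepreneurs must buy, which leaves them less for capital. A growing money stock keeps $g$ above $r$, so in the monetary economy the effect never reverses.

*Boundary cases.* This completes the proof. The three qualifications that we have added to the statements of HS are all necessary.

1. If $\epsilon=0$, then $1/v_{t+1}-1/v^*=(sL/c)(1/v_t-1/v^*)$ in the open economy. Every $v_0\in(0,v^*)$ therefore starts an equilibrium with positive land prices and $\phi_t\to0$. HS themselves mention these paths after their Proposition 1.
2. If $\theta=\theta^x$, then $\Sigma=\theta(1-\theta)\xi$. The effects of $r$ and $\mu$ on growth vanish if $\epsilon=0$ or $\theta=0$. Otherwise easing strictly raises growth.
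3. If $\theta^x=0$, then $h=1$, and $\phi^*$ does not depend on $r$ or $\mu$.

## Section 5. Discussions

### Discussion 1. Large $\epsilon$

The same formulas account for the sign reversals that HS find numerically. Nothing in this section or the Appendix is needed for the proof above.

In the open economy, $v^*$ rises without bound with $\epsilon$, so $\beta=\ell u(v^*)$ falls from $\ell/L>1$ toward zero. At $\beta=1$ we have $h=1$ and $u=1/\ell$, and (5) then determines $d$. Thus land collateral retards growth if and only if

$$\epsilon<\frac{(1-1/\ell)(s\ell-c)}{a}.$$

This threshold does not depend on $\theta^x$, and it rises as $r$ falls.

In either economy, (4) has the form $d/n+J/(c+n)=H$. Here $(H,J)=(h,s)$ in the monetary economy and $(H,J)=(1,sL)/(1-\theta^x)$ in the open one. Our assumptions give $J>Hc$. Eliminating $d$,

$$\xi=\frac{c+n}{s}\Big(H-\frac{J-Hc}{n}\Big).$$

Both factors increase with $n$, which increases without bound with $\epsilon$. So $\xi$ rises strictly from zero to infinity. When $0<\theta<\theta^x$, the effect of monetary easing on growth therefore changes sign exactly once, from negative to positive. Either threshold may lie beyond the range of $\epsilon$ in which gross investment is positive.

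### Discussion 2. Related literature

The model and the small-rent results are due to HS, who also state (3-ii) and (3-iv) for all $\epsilon$. The closest later work is Hirano and Stiglitz (2025), a one-sector version of the monetary economy, which uses the condition $\theta^x(1+\mu)<1$ adopted here. It too obtains the balanced path from a quadratic, and its main propositions are derived from the closed forms at $\epsilon=0$. Its equilibrium conditions are (3) with different constants $s$ and $d$, so Proposition 2 applies to it whenever money is valued.

Differentiating the closed forms at $\epsilon=0$ is the shortest earlier route we know. It needs a separate calculation for each economy and a further argument that derivatives converge as $\epsilon\to0$. It also cannot reach the claims made for all $\epsilon$. Our contribution is to hold $\beta$ fixed, which reduces both economies, at every level of rents, to the two curves in (5).

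The other ingredients are familiar. Equation (1) rearranges the no-arbitrage condition of HS. Valuing pledgeable and unpledgeable income differently is standard in work on collateral and liquidity premia (Kiyotaki and Moore 1997; Holmström and Tirole 2001; Fostel and Geanakoplos 2008; Farhi and Tirole 2012). The factor $1/(1+\xi)$ is the textbook formula for tax incidence. The supremum–infimum argument is a standard device for monotone concave maps (see Krasnosel'skii 1964). The paths with $\phi_t\to0$ correspond to the asymptotically bubbleless equilibria of Tirole (1985).

## Conclusion

The two economies of HS differ only in whether $\beta$ is set by money growth or adjusts to a given interest rate, and this does not alter the sign rule for any policy. Capital collateral always raises growth. Land collateral lowers it exactly when $g>r$. Monetary easing raises it exactly when $\Sigma>0$, which for small rents and unequal collateral values means that capital is the better collateral.

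## Appendix

### A1. Other paths in the monetary economy

HS leave open whether the monetary economy has equilibria off the balanced path (their Appendix A5). The argument of Section 2.3 shows that it has none in which both $v_t$ and $m_t=Q_tM_t/K_t$ stay bounded away from zero.

Let $\sigma=(1-\eta)[(1-\alpha)A+ea]$ be the savers' income per unit of capital. The return on money gives $m_t=\beta_tm_{t+1}/(1+\mu)$, and the savers' budget is $\sigma=\beta_t(\theta R^c+\theta^xv_{t+1})+m_t$. Hence $\beta_t=B(v_{t+1},m_{t+1})$, where

$$B(v,m)=\frac{\sigma}{\theta R^c+\theta^xv+m/(1+\mu)} .$$

So $(v_t,m_t)$ is the image of $(v_{t+1},m_{t+1})$ under

$$(v,m)\mapsto\Big(d+v\big[\theta^xB+(1-\theta^x)u(v)\big],\ \frac{mB}{1+\mu}\Big).$$

Each coordinate is bounded, nondecreasing in its own variable, and nonincreasing in the other. Write bars and underbars for suprema and infima along the path.

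The second coordinate gives $\bar m\le\bar mB(\underline v,\bar m)/(1+\mu)$, so $B(\underline v,\bar m)\ge1+\mu$. The first then gives $\underline v\ge\underline v\,\Psi(\underline v)$, so $\underline v\ge v^*$. Symmetrically, $B(\bar v,\underline m)\le1+\mu$ and $\bar v\le v^*$. Thus $v_t\equiv v^*$ and $B(v^*,\bar m)\ge1+\mu\ge B(v^*,\underline m)$. Since $B$ is strictly decreasing in $m$, the sequence $m_t$ is constant and $\beta_t\equiv1+\mu$.

## References

Farhi, E., and J. Tirole (2012). "Bubbly Liquidity." *Review of Economic Studies* 79, 678–706.

Fostel, A., and J. Geanakoplos (2008). "Leverage Cycles and the Anxious Economy." *American Economic Review* 98, 1211–1244.

Hirano, T., and J. E. Stiglitz (2024). "Credit, Land Speculation, and Long-Run Economic Growth." arXiv:2405.05901; NBER Working Paper 32479.

Hirano, T., and J. E. Stiglitz (2025). "Credit Expansion, Land Speculation, and Low-Interest-Rate Policy." arXiv:2503.23552.

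Holmström, B., and J. Tirole (2001). "LAPM: A Liquidity-Based Asset Pricing Model." *Journal of Finance* 56, 1837–1867.

Kiyotaki, N., and J. Moore (1997). "Credit Cycles." *Journal of Political Economy* 105, 211–248.

Krasnosel'skii, M. A. (1964). *Positive Solutions of Operator Equations.* Groningen: Noordhoff.

Müller, K., and E. Verner (2024). "Credit Allocation and Macroeconomic Fluctuations." *Review of Economic Studies* 91, 3645–3676.

Tirole, J. (1985). "Asset Bubbles and Overlapping Generations." *Econometrica* 53, 1499–1528.
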